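\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{{\small Q.E.D.}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\title{\textbf{Ruelle-Pollicott resonances of Anosov diffeomorphisms from the Hodge decomposition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galli proved that the leading terms in the correlations of a transitive Anosov diffeomorphism, for the measure of maximal entropy, are governed by its action on de Rham cohomology. We give a short proof, valid for $C^1$ observables. We iterate the Hodge decomposition of a smooth form and estimate the resulting terms in one weighted $L^1$ norm. No anisotropic spaces are used, and the only spectrum that appears is that of a matrix. An appendix shows that every eigenvalue in the expansion does occur as a resonance.
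\end{abstract}

\section{Introduction}

A topologically transitive Anosov diffeomorphism $f$ of a closed connected manifold $M$ has exactly one measure of maximal entropy $\mu_{BM}$, and the correlations of H\"older observables decay exponentially \cite{bowen}. For smooth data, the theory of transfer operators on anisotropic spaces \cite{BT,GL} refines this decay to an expansion in terms of the form $\xi^nn^k$. The numbers $\xi$ are the Ruelle-Pollicott resonances. The general theory does not locate them.

On surfaces, the leading resonances were determined by Faure, Gou\"ezel and Lanneau \cite{FGL} for linear pseudo-Anosov maps, and by Baladi \cite{baladi}, Forni \cite{forni} and Butterley, Kiamari and Liverani \cite{BKL} for Anosov maps of the torus. Galli \cite[Theorem 2.1]{galli} treated all dimensions. Let $h$ be the topological entropy, $d_s$ the stable dimension and $\lambda>1$ the hyperbolicity constant. He showed that, up to an error $O(\lambda^{-n})$, the expansion involves only the numbers $\xi=\Lambda e^{-h}$, where $\Lambda$ is an eigenvalue of the action of $f$ on $H^{d_s}_{dR}(M)$. His proof builds two scales of anisotropic spaces of currents, establishes Lasota-Yorke inequalities, analyses the peripheral spectrum, and computes the cohomology of the anisotropic complex by a Poincar\'e lemma and a \v{C}ech argument.

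The proof given here needs none of these steps. We start from the classical description of $\mu_{BM}$ as the intersection of the Ruelle-Sullivan currents $T^u$ and $T^s$. The correlation of $\phi$ and $\psi$ is then the pairing of $e^{-nh}f_*^n(\phi T^u)$ with $\psi T^s$. Applying the Hodge decomposition after each iterate gives the exact formula \eqref{eq_identity} for $e^{-nh}f_*^n$. Its harmonic terms produce the expansion. Every other term contains a derivative of $\phi\circ f^{-a}$ along unstable leaves, or of $\psi\circ f^b$ along stable leaves, or both, and these derivatives are exponentially small. The outside inputs are basic hyperbolic theory, the product structure and mixing of $\mu_{BM}$, and the Hodge theorem with the usual bound on its kernel.

Several ideas come from earlier work. That the exterior derivative gains a factor $\lambda^{-1}$ per iterate is the mechanism behind \cite{BKL,galli}. The closest in method is Forni \cite{forni}, who iterates, on surfaces and without anisotropic spaces, the splitting of a closed current into a cohomological part and an exact part. Proving mixing by cutting off an invariant current and iterating it is familiar in complex dynamics \cite{BS,DS}. The correction of an approximate orbit of a matrix in Section \ref{sec_proofs} is a standard device, used for instance by Bufetov \cite{bufetov}. For microlocal treatments of resonances on forms, see \cite{DR,humbert}. What we add is a formula that also tracks the coexact part, together with a norm in which all its terms can be estimated directly.

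Section \ref{sec_setup} states the results, and Remark \ref{rem_comparison} there explains a correction to the statement in \cite{galli} for Jordan blocks of modulus exactly $\lambda^{-1}e^h$. Section \ref{sec_currents} introduces the currents and the norm, Section \ref{sec_hodge} iterates the Hodge decomposition, and Section \ref{sec_proofs} concludes. Appendix \ref{sec_appendix} proves that the expansion has no superfluous eigenvalues; the proof of the main theorem does not use it.

\begin{notation*}
The letter $C$, and the constants implicit in $O(\cdot)$, may change from line to line. They never depend on the number of iterates. Forms are complex valued, and smooth unless we say otherwise.
\end{notation*}

\section{Setup and results}\label{sec_setup}

Let $M$ be a closed, connected, orientable Riemannian manifold of dimension $D$, and let $f$ be a topologically transitive $C^\infty$ Anosov diffeomorphism of $M$, with topological entropy $h$. The constant $\lambda>1$ has the same meaning as in \cite{galli}: there are continuous cone fields $\mathcal C^s$ and $\mathcal C^u$, mapped into their interiors by $df^{-1}$ and $df$ respectively, such that for all $n\ge0$
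\[
|df^{-n}v|\ge\lambda^n|v|\quad(v\in\mathcal C^s),\qquad
|df^{n}v|\ge\lambda^n|v|\quad(v\in\mathcal C^u).
\]
The invariant bundles $E^s,E^u$, of dimensions $d_s,d_u\ge1$, lie in the interiors of these cones. As in \cite[Section 4.1]{galli}, we assume that they are oriented and that $f$ preserves both orientations; Remark \ref{rem_orientation} removes this assumption. We orient $M$ by $E^s\oplus E^u$. The pushforward of forms is $f_*=(f^{-1})^*$, and $f_\#$ is the map that it induces on $H^{d_s}_{dR}(M)$.

\subsection{Statement of the results}

\begin{theorem}\label{thm_main}
The number $\Lambda_1=e^h$ is an eigenvalue of $f_\#$. Let $\Lambda_2,\dots,\Lambda_m$ be the other distinct eigenvalues of modulus at least $\lambda^{-1}e^h$, and let $N_i$ be the size of the largest Jordan block of $\Lambda_i$. There are $C>0$ and bounded finite-rank bilinear forms $c_{\Lambda_i,k}$ on $C^1(M)$ such that
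\begin{multline*}
\bigg|\int_M\phi\,(\psi\circ f^n)\,d\mu_{BM}-\int_M\phi\,d\mu_{BM}\int_M\psi\,d\mu_{BM}\\
-\sum_{i=2}^m\sum_{k=0}^{N_i-1}(\Lambda_ie^{-h})^nn^kc_{\Lambda_i,k}(\phi,\psi)\bigg|
\le C\lambda^{-n}\norm{\phi}_{C^1}\norm{\psi}_{C^1}
\end{multline*}
for all $\phi,\psi\in C^1(M)$ and $n\ge0$.
\end{theorem}

\begin{corollary}[{cf.\ \cite[Corollary 2.3]{galli}}]\label{cor_torus}
If $f$ is topologically conjugate to a hyperbolic automorphism of a torus, then $m=1$. Thus correlations of $C^1$ observables decay as $O(\lambda^{-n})$.
\end{corollary}

The following complement is proved in the appendix.

\begin{proposition}\label{prop_sharp}
The eigenvalue $e^h$ is algebraically simple. For $i\ge2$ we have $|\Lambda_i|<e^h$, and $c_{\Lambda_i,N_i-1}$ does not vanish identically on smooth observables.
\end{proposition}

\begin{remark}\label{rem_comparison}
In \cite[Theorem 2.1]{galli} the error involves $C^r$ norms for an unspecified $r$, and the sum is restricted to $|\Lambda_i|>\lambda^{-1}e^h$. A term with $|\Lambda_i|=\lambda^{-1}e^h$ and $k=0$ can be absorbed in our error. Hence Galli's inequality follows as printed, with $r=1$, unless $f_\#$ has a nontrivial Jordan block exactly on the circle $|z|=\lambda^{-1}e^h$.

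If such a block exists, the printed inequality is false: by Proposition \ref{prop_sharp}, it omits a nonzero term of size $n^{N_i-1}\lambda^{-n}$. So the words ``at least'' in Theorem \ref{thm_main} are necessary in that case. The case is not discussed in \cite[Section 6]{galli}, where a bound on the spectral radius of the remainder is used as a bound on its norm. We know no example in which it arises.
\end{remark}

\section{Ruelle-Sullivan currents and a weighted norm}\label{sec_currents}

We first note that the cone condition leaves some room in the rate. This will absorb a factor $n$ at the end of the proof.

\begin{lemma}\label{lemma_rate}
There is $\tau<\lambda^{-1}$ such that $\norm{df^n|_{E^s}}+\norm{df^{-n}|_{E^u}}\le C\tau^n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
By compactness there is $\delta>0$ such that $v+w\in\mathcal C^u$ whenever $v\in E^u_x$, $w\in E^s_x$, $|v|=1$ and $|w|=\delta$. Given $v$, choose such a $w$ with $\langle v,w\rangle\ge0$. Then
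\[
|df^Nv|\ge|df^N(v+w)|-|df^Nw|\ge\lambda^N\sqrt{1+\delta^2}-\delta\lambda^{-N}.
\]
Fix $N$ so large that the right side exceeds $\lambda^N$, and iterate. The bound on $E^s$ is symmetric.
\end{proof}

We fix such a $\tau$, so close to $\lambda^{-1}$ that $e^{-h}f_\#$ has no eigenvalue with modulus in $[\tau,\lambda^{-1})$.

\subsection{Boxes and currents}

A \emph{box} is a connected open product neighbourhood, in which every stable plaque $P$ meets every unstable plaque $Q$ exactly once. We require its closure to lie in a positively oriented chart in which the chords of stable plaques and the chords of unstable plaques belong to two closed cones meeting only at $0$. Small product neighbourhoods have this property, by continuity of $E^s$ and $E^u$. In the chart, the maps
\begin{equation}\label{eq_difference}
P\times Q\to\R^D,\qquad (y,x)\mapsto y-x,
\end{equation}
are then uniformly bi-Lipschitz diffeomorphisms onto neighbourhoods of $0$. We fix a finite cover of $M$ by boxes.

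\begin{theorem}[{see \cite{margulis}, \cite[Theorem 1]{RS} and \cite{bowen}}]\label{thm_margulis}
There are Radon measures $m^s$ on the stable leaves and $m^u$ on the unstable leaves, positive on open sets and invariant under unstable and stable holonomy respectively, such that
\[
m^s(fX)=e^{-h}m^s(X),\qquad m^u(fX)=e^{h}m^u(X),
\]
and $\mu_{BM}=m^s\times m^u$ in every box. The measure $\mu_{BM}$ is mixing.
\end{theorem}

In a box we regard $m^u$ as a measure on the set of stable plaques, and $m^s$ as a measure on the set of unstable plaques. For continuous forms $\omega,\theta$ of degrees $d_s,d_u$ supported in the box, set
\[
T^s(\omega)=\int\Big(\int_P\omega\Big)dm^u(P),\qquad
T^u(\theta)=\int\Big(\int_Q\theta\Big)dm^s(Q).
\]
By holonomy invariance these formulas define currents on $M$, introduced in \cite{RS}. Using the Riemannian volume of the plaques in the inner integrals, we obtain in the same way finite measures $\nu^s,\nu^u$ of full support, with $|T^s(\omega)|\le\int|\omega|\,d\nu^s$ and $|T^u(\theta)|\le\int|\theta|\,d\nu^u$. By a partition of unity and Stokes' theorem on plaques, $T^s$ and $T^u$ vanish on differentials of $C^1$ forms.

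Put $F=e^{-h}f_*$, acting on forms of every degree. The scaling of $m^u$ and $m^s$ gives
\begin{equation}\label{eq_invariance}
T^s(\psi F^n\omega)=T^s\big((\psi\circ f^n)\,\omega\big),\qquad T^u(f^*\theta)=e^hT^u(\theta).
\end{equation}
Write $\partial^s\psi=d\psi|_{E^s}$. For $\psi\in C^1(M)$ and a form $\eta$ of degree $d_s-1$, integration by parts and Lemma \ref{lemma_rate} yield
\begin{equation}\label{eq_stable}
|T^s(\psi F^nd\eta)|=\big|T^s\big(d(\psi\circ f^n)\wedge\eta\big)\big|
\le C\tau^n\norm{\partial^s\psi}_\infty\int|\eta|\,d\nu^s.
\end{equation}

\subsection{The norm}

Let $\Pi$ be the orthogonal projection onto harmonic forms, $G$ the Green operator of the Hodge Laplacian, and $K=d^*G$. These operators preserve smoothness, and the Hodge theorem \cite[Chapter 6]{warner} gives
\begin{equation}\label{eq_hodge}
\id=\Pi+Kd+dK.
\end{equation}
The kernel of $\Pi$ is smooth, and $K$ is a pseudodifferential operator of order $-1$. Since $D\ge2$, both are integral operators with kernels bounded by $C\kappa$, where $\kappa(x,y)=\dist(x,y)^{1-D}$; see \cite[Chapter 7, \S2]{taylor}. For a form $\omega$ of any degree, define
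\[
V(x)=\int_M\kappa(x,y)\,d\nu^s(y),\qquad \norm{\omega}=\int_M|\omega(x)|\,V(x)\,dx,
\]
where $dx$ is the Riemannian volume. The norm is finite because $\sup_y\int\kappa(x,y)\,dx<\infty$. Truncating $\kappa$ shows that $V$ is an increasing limit of positive continuous functions. Therefore
\begin{equation}\label{eq_dual}
\norm{\omega}=\sup\Big\{\Big|\int_M\omega\wedge\theta\Big|\ :\ \theta\text{ smooth},\ |\theta|\le V\Big\}.
\end{equation}

\begin{lemma}\label{lemma_norm}
\begin{itemize}
\item[a)] $F$, $K$ and $\Pi$ are bounded for $\norm{\cdot}$, and $\int|K\omega|\,d\nu^s\le C\norm{\omega}$.
\item[b)] $\int V\circ g\,d\nu^u\le C$ for all diffeomorphisms $g$ in a $C^1$ neighbourhood of the identity.
\end{itemize}
\end{lemma}

\begin{proof}
a) The last assertion is Fubini's theorem. One of $\dist(z,x)$ and $\dist(x,y)$ is at least $\dist(z,y)/2$, so
\[
\kappa(z,x)\kappa(x,y)\le2^{D-1}\kappa(z,y)\big(\kappa(z,x)+\kappa(x,y)\big).
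\]
Integrating against $dx\,d\nu^s(y)$ gives $\int\kappa(z,x)V(x)\,dx\le CV(z)$. Hence $K$ and $\Pi$ are bounded. Since $f$ is bi-Lipschitz and $\nu^s\le Cf_*\nu^s$, we have $V\circ f\le CV$. Hence $F$ is bounded.

b) We must bound $\iint\kappa(g(x),y)\,d\nu^s(y)\,d\nu^u(x)$. Pairs $(x,y)$ lying in no common box of the cover are at distance bounded below, and contribute a bounded amount. Inside a box it suffices to bound $\int_{P\times Q}|y-g(x)|^{1-D}$ uniformly in the plaques. The map $(y,x)\mapsto y-g(x)$ is a small Lipschitz perturbation of \eqref{eq_difference}, so it is uniformly bi-Lipschitz. The integral is therefore at most $C\int_{|t|\le C}|t|^{1-D}dt$, which is finite in $\R^D$.
\end{proof}

\subsection{Smoothing the unstable current}

In order to work only with smooth forms, we mollify $\phi T^u$.

\begin{lemma}\label{lemma_smoothing}
Let $\phi$ be supported in a box of the cover, with $\norm{\phi}_{C^1}\le1$. There are smooth $d_s$-forms $\omega_\epsilon$ such that, for each fixed $a\ge0$, as $\epsilon\to0$:
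\begin{itemize}
\item[a)] $T^s(\chi\omega_\epsilon)\to\int\chi\phi\,d\mu_{BM}$ for every continuous function $\chi$;
\item[b)] $\int_MF^a\omega_\epsilon\wedge\theta\to T^u((\phi\circ f^{-a})\theta)$ for every $d_u$-form $\theta$;
\item[c)] $\limsup\norm{\omega_\epsilon}\le C$ and $\limsup\norm{F^ad\omega_\epsilon}\le C\tau^a$, with $C$ independent of $a$ and $\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho_\epsilon\ge0$ be the standard mollifier on $\R^D$, supported in $|t|\le\epsilon$. Let $\mathbf s(x)$ and $\mathbf u(x)$ be positive frames of $E^s_x$ and $E^u_x$, orthonormal for the metric of $M$. In the chart, put
\[
\omega_\epsilon(y)=\int\rho_\epsilon(y-x)\,\phi(x)\det\big(\,\cdot\,,\mathbf u(x)\big)\,d\nu^u(x).
\]
For small $\epsilon$ this is a smooth $d_s$-form supported in the box, and
\[
T^s(\chi\omega_\epsilon)=\iint\Big[\int_{P\times Q}\chi(y)\phi(x)\rho_\epsilon(y-x)\det\big(\mathbf s(y),\mathbf u(x)\big)\Big]dm^u(P)\,dm^s(Q).
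\]
The determinant is the absolute Jacobian of \eqref{eq_difference}. So the bracket is bounded by $\norm{\chi}_\infty$, and it tends to the value of $\chi\phi$ at the point $P\cap Q$. Dominated convergence and Theorem \ref{thm_margulis} give a).

For small $t\in\R^D$, let $g_t$ be diffeomorphisms of $M$ that equal $x\mapsto x+t$ near the support of $\phi$ and tend to the identity in $C^1$ as $t\to0$. By Fubini's theorem, $\int_M\omega_\epsilon\wedge\theta=\int\rho_\epsilon(t)T^u(\phi\,g_t^*\theta)\,dt$. Setting $g_{t,a}=f^ag_tf^{-a}$ and using \eqref{eq_invariance}, we get
\begin{equation}\label{eq_average}
\int_MF^a\omega_\epsilon\wedge\theta=\int\rho_\epsilon(t)\,T^u\big((\phi\circ f^{-a})\,g_{t,a}^*\theta\big)\,dt.
\end{equation}
For fixed $a$, the maps $g_{t,a}$ tend to the identity in $C^1$. This gives b). With \eqref{eq_dual} and Lemma \ref{lemma_norm}\,b), the case $a=0$ gives the first bound in c).

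Finally, let $\theta$ have degree $d_u-1$ and satisfy $|\theta|\le V$. Apply \eqref{eq_average} to $d\theta$ and integrate by parts on both sides. For $\epsilon$ small, depending on $a$ but not on $\theta$,
\begin{align*}
\Big|\int_MF^ad\omega_\epsilon\wedge\theta\Big|
&\le\sup_{|t|\le\epsilon}\big|T^u\big(d(\phi\circ f^{-a})\wedge g_{t,a}^*\theta\big)\big|\\
&\le C\tau^a\sup_{|t|\le\epsilon}\int V\circ g_{t,a}\,d\nu^u\le C\tau^a.
\end{align*}
Here we used that $T^u$ sees only the restriction of $d(\phi\circ f^{-a})$ to $E^u$. Now \eqref{eq_dual} gives the second bound in c).
\end{proof}

\section{Hodge decomposition and cohomology}\label{sec_hodge}

Let $\cH\cong H^{d_s}_{dR}(M)$ be the finite-dimensional space of harmonic $d_s$-forms, with any norm $|\cdot|$. The operator $A=\Pi F|_{\cH}$ represents $e^{-h}f_\#$. The pairing $\int_Mv\wedge\theta$ identifies the harmonic $d_u$-forms with the dual space $\cH^*$. Given $\phi\in C^1(M)$ and $a\ge0$, we can thus define $v_a\in\cH$ by
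\[
\int_Mv_a\wedge\theta=T^u\big((\phi\circ f^{-a})\theta\big)\quad\text{for all harmonic $d_u$-forms }\theta.
\]
We set $v_{-1}=0$. Given $\psi\in C^1(M)$, define $w_b\in\cH^*$ by
\[
w_0(v)=T^s(\psi v),\qquad w_b(v)=T^s\big(\psi F^{b-1}dKFv\big)\quad(b\ge1).
\]
The $v_a$ are linear in $\phi$, and the $w_b$ are linear in $\psi$.

\begin{proposition}\label{prop_convolution}
If $\norm{\phi}_{C^1},\norm{\psi}_{C^1}\le1$, then for all $a,b,n\ge0$
\[
|v_a-Av_{a-1}|\le C\tau^a,\qquad |w_b|\le C\tau^b,
\]
\[
\Big|\int_M\phi\,(\psi\circ f^n)\,d\mu_{BM}-\sum_{a+b=n}w_b(v_a)\Big|\le C(n+1)\tau^n,
\]
with $C$ independent of $\phi$ and $\psi$.
\end{proposition}

\begin{proof}
The bounds on $v_0$ and $w_0$ are clear, and the bound on $w_b$ for $b\ge1$ follows from \eqref{eq_stable}.

Let $\omega$ be any $d_s$-form, and put $u_a=\Pi F^a\omega$ and $\eta_a=KF^ad\omega$. Decomposing $F^a\omega$ by \eqref{eq_hodge} and applying $F$, we find
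\[
F^{a+1}\omega=F(u_a+\eta_a)+F\,dKF^a\omega.
\]
The last term is exact, so it is killed by $\Pi$ and fixed by $dK$. Applying these two operators gives
\begin{equation}\label{eq_recursion}
u_{a+1}=Au_a+\Pi F\eta_a,\qquad dKF^{a+1}\omega=dKF(u_a+\eta_a)+F\,dKF^a\omega.
\end{equation}
We iterate the second relation and insert the result in $F^n\omega=u_n+\eta_n+dKF^n\omega$:
\begin{equation}\label{eq_identity}
F^n\omega=u_n+\eta_n+F^ndK\omega+\sum_{a=0}^{n-1}F^{n-1-a}dKF(u_a+\eta_a).
\end{equation}
Now apply $T^s(\psi\,\cdot)$. The terms containing $u_0,\dots,u_n$ add up to $\sum_{a+b=n}w_b(u_a)$. For the other terms, \eqref{eq_stable} and Lemma \ref{lemma_norm}\,a) give
\begin{gather*}
|T^s(\psi\eta_n)|\le C\norm{F^nd\omega},\qquad |T^s(\psi F^ndK\omega)|\le C\tau^n\norm{\omega},\\
|T^s(\psi F^{n-1-a}dKF\eta_a)|\le C\tau^{n-a}\norm{F\eta_a}\le C\tau^{n-a}\norm{F^ad\omega}.
\end{gather*}
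Together with \eqref{eq_invariance} and the first relation in \eqref{eq_recursion}, this proves
\begin{gather*}
\Big|T^s\big((\psi\circ f^n)\omega\big)-\sum_{a+b=n}w_b(u_a)\Big|
\le C\tau^n\norm{\omega}+C\sum_{a=0}^n\tau^{n-a}\norm{F^ad\omega},\\
|u_{a+1}-Au_a|\le C\norm{F^ad\omega}.
\end{gather*}
By a partition of unity we may assume that $\phi$ is supported in a box of the cover. Take $\omega=\omega_\epsilon$ from Lemma \ref{lemma_smoothing}, and let $\epsilon\to0$ with $n$ and $a$ fixed. By part a), $T^s((\psi\circ f^n)\omega_\epsilon)$ tends to $\int\phi\,(\psi\circ f^n)\,d\mu_{BM}$. By part b), $u_a\to v_a$. By part c), the two right sides have upper limits at most $C(n+1)\tau^n$ and $C\tau^a$.
\end{proof}

\section{Proofs of Theorem \ref{thm_main} and Corollary \ref{cor_torus}}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Assume $\norm{\phi}_{C^1},\norm{\psi}_{C^1}\le1$. Write $\cH=\cH_+\oplus\cH_-$ and $A=A_+\oplus A_-$, where $\cH_+$ is the sum of the generalized eigenspaces for eigenvalues of modulus at least $\lambda^{-1}$. By the choice of $\tau$,
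\begin{equation}\label{eq_summable}
\sum_{j\ge0}\big(\tau^j\norm{A_+^{-j}}+\tau^{-j}\norm{A_-^j}\big)<\infty.
\end{equation}
Let $e_j^\pm\in\cH_\pm$ be the components of $v_j-Av_{j-1}$. By Proposition \ref{prop_convolution} they are $O(\tau^j)$, and the series
\[
L\phi=\sum_{j\ge0}A_+^{-j}e_j^+\in\cH_+,\qquad R\psi=\sum_{b\ge0}w_b\circ A_+^{-b}\in\cH_+^*
\]
define bounded linear maps on $C^1(M)$. By \eqref{eq_summable},
\[
v_a-A_+^aL\phi=\sum_{j\le a}A_-^{a-j}e_j^--\sum_{j>a}A_+^{a-j}e_j^+=O(\tau^a),
\qquad \sum_{b>n}w_b(A_+^{n-b}L\phi)=O(\tau^n).
\]
Substituting in Proposition \ref{prop_convolution}, we obtain
\begin{equation}\label{eq_matrix}
\int_M\phi\,(\psi\circ f^n)\,d\mu_{BM}=R\psi\,(A_+^nL\phi)+O\big((n+1)\tau^n\big).
\end{equation}
The error is $O(\lambda^{-n})$, since $\tau<\lambda^{-1}$. By the Jordan decomposition of $A_+$, the main term equals $\sum_\xi\xi^np_\xi(n)$, where $\xi$ runs over the eigenvalues of $A_+$. Here $p_\xi$ is a polynomial of degree less than the size of the largest Jordan block of $\xi$. Its coefficients are bounded bilinear forms in $(\phi,\psi)$, of finite rank because they factor through $L$ and $R$.

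It remains to identify the term $\xi=1$. If a finite sum $\sum_\xi\xi^nq_\xi(n)$ with polynomial coefficients tends to $0$, then $q_\xi=0$ whenever $|\xi|\ge1$. Since $\mu_{BM}$ is mixing, \eqref{eq_matrix} therefore forces the term $\xi=1$ to be the constant $\int\phi\,d\mu_{BM}\int\psi\,d\mu_{BM}$. Taking $\phi=\psi=1$ shows that this term is present, so $e^h$ is an eigenvalue of $f_\#$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_torus}]
Let $\pi$ conjugate $f$ to the automorphism $B$. It maps unstable leaves to unstable leaves, and $\pi^{-1}$ is uniformly continuous for the path metrics $\dist^u$ of the leaves. Hence $\dist^u(x,y)\le C\dist^u(\pi x,\pi y)+C$. By Lemma \ref{lemma_rate}, every nonzero unstable vector of $B$ then grows at least like $\tau^{-n}$, so the unstable eigenvalues of $B$ have modulus at least $\tau^{-1}$. Likewise, the stable ones have modulus at most $\tau$.

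The eigenvalues of $f_\#$ are the products of $d_s$ of the $D$ eigenvalues of $B^{-1}$. The product of the expanding ones has modulus $e^h$. Every other product has modulus at most $\tau^2e^h<\lambda^{-1}e^h$.
\end{proof}

\begin{remark}\label{rem_orientation}
Without an orientation hypothesis $e^h$ need not be an eigenvalue of $f_\#$, as the negative of the cat map shows. In general, let the forms paired with $T^s$ and $T^u$ take values in the orientation line bundles $o(E^s)$ and $o(E^u)$ respectively. These are flat orthogonal bundles whose product is $o(TM)$, and both $f$ and diffeomorphisms near the identity act on them canonically. The proof then applies unchanged, and gives Theorem \ref{thm_main} with $H^{d_s}(M;o(E^s))$ in place of $H^{d_s}_{dR}(M)$.
\end{remark}

\appendix
\section{Sharpness of the expansion}\label{sec_appendix}

This appendix serves only to prove Proposition \ref{prop_sharp}. We call a function, map or form \emph{leafwise smooth} if it is smooth along stable leaves and its leafwise derivatives of all orders are continuous on $M$. We write $\partial^s$ for the differential along stable leaves. The current $T^s$ acts on leafwise forms, and vanishes on $\partial^s\beta$ when $\beta$ is leafwise smooth.

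\begin{lemma}\label{lemma_detect}
Let $v$ be a closed $d_s$-form such that $|T^s(\psi v)|\le C\norm{\partial^s\psi}_\infty$ for all $\psi\in C^\infty(M)$. Then $\int_MF^nv\wedge\theta=O(\tau^n)$ for every $d_u$-form $\theta$.
\end{lemma}

\begin{proof}
\textit{STEP 1: The hypothesis extends to leafwise smooth functions $\Psi$.}
Choose $\delta>0$ so that two points whose forward orbits stay within $\delta$ lie in one stable leaf, at leaf distance at most $1$. Let $(\chi_i)$ be a finite smooth partition of unity with supports of diameter at most $\delta$. The functions $\chi_I=\prod_{j=0}^N\chi_{i_j}\circ f^j$ form a smooth partition of unity, and $\sum_I|\partial^s\chi_I|\le C\sum_j\tau^j\le C$. By compactness and the choice of $\delta$, the oscillation of $\Psi$ on each of their supports is at most $\norm{\partial^s\Psi}_\infty+o(1)$, uniformly as $N\to\infty$.

Pick $x_I$ in each nonempty support and put $\psi=\sum_I\Psi(x_I)\chi_I$. Then both
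\[
\psi-\Psi=\sum_I(\Psi(x_I)-\Psi)\chi_I\quad\text{and}\quad
\partial^s\psi=\sum_I(\Psi(x_I)-\Psi)\partial^s\chi_I
\]
are bounded by $C\norm{\partial^s\Psi}_\infty+o(1)$. Hence $|T^s(\Psi v)|\le C\norm{\partial^s\Psi}_\infty$.

\smallskip
\textit{STEP 2: $|T^s(\psi\,g^*F^nv)|\le C\tau^n\norm{\psi}_{C^1}$ for smooth $\psi$, uniformly for smooth $g$ in a $C^1$ neighbourhood of the identity.}
Put $\tilde g_n=f^{-n}gf^n$. By \eqref{eq_invariance}, the quantity to estimate is $T^s((\psi\circ f^n)\tilde g_n^*v)$. The point
\[
z_n(x)=f^{-n}\big(W^s_{loc}(f^nx)\cap W^u_{loc}(gf^nx)\big)
\]
lies in the stable leaf of $x$. It is close to $\tilde g_n(x)$, uniformly in $n$ and $x$, because $f^{-n}$ contracts unstable leaves. Let $\sigma_n(x)$ be the nearest point to $\tilde g_n(x)$ in $W^s_{loc}(z_n(x))$. Locally on a leaf, $\sigma_n$ is $\tilde g_n$ followed by the nearest-point projection onto a fixed stable disc, so it is leafwise smooth. The planes $d\tilde g_n(E^s)=df^{-n}dg(E^s)$ are uniformly close to $E^s$. Therefore
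\begin{equation}\label{eq_sigma}
|\partial^s\sigma_n(\zeta)|\ge\tfrac12|d\tilde g_n(\zeta)|\ge C^{-1}\tau^{-n}|df^n(\zeta)|\qquad(\zeta\in E^s).
\end{equation}

The map $\sigma_n$ is homotopic to the identity by a homotopy that moves points along their stable leaves, by a distance bounded in terms of $n$. Indeed, short leafwise geodesics join $\id$ to $z_0$ and $z_n=f^{-n}z_0f^n$ to $\sigma_n$. On each leaf, which is diffeomorphic to $\R^{d_s}$, the map $\sigma_n$ is thus a proper local diffeomorphism of degree one, hence an orientation-preserving diffeomorphism. Transversally it acts by holonomy, so $T^s\circ\sigma_n^*=T^s$.

Put $\Psi_n=\psi\circ f^n\circ\sigma_n^{-1}$ and $\gamma_n=\tilde g_n\circ\sigma_n^{-1}$. By \eqref{eq_sigma}, $|\partial^s\Psi_n|\le C\tau^n\norm{\psi}_{C^1}$ and $|\partial^s\gamma_n|\le2$. The map $\gamma_n$ is uniformly close to the identity and $v$ is closed. The homotopy formula along short geodesics therefore gives $\gamma_n^*v=v+\partial^s\beta_n$ on stable leaves, with $\beta_n$ leafwise smooth and $|\beta_n|\le C$. Thus
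\[
T^s\big((\psi\circ f^n)\tilde g_n^*v\big)=T^s(\Psi_n\gamma_n^*v)=T^s(\Psi_nv)-T^s(\partial^s\Psi_n\wedge\beta_n).
\]
Both terms are at most $C\tau^n\norm{\psi}_{C^1}$ in modulus, the first by Step 1.

\smallskip
\textit{STEP 3: Conclusion.}
The forms $\theta$ such that $\int\chi F^nv\wedge\theta=O(\tau^n)$ for every smooth $\chi$ form a $C^\infty(M)$-module. By a partition of unity, it suffices to show that their values span $\bigwedge^{d_u}T_p^*M$ at each point $p$. Take a bump function $\psi\ge0$ at $p$ and a map $g$ as in Step 2 that fixes $p$. In a chart, put
\[
\theta_\epsilon(x)=\int\rho_\epsilon(x-g(y))\,\psi(y)\det\big(dg\,\mathbf s(y),\,\cdot\,\big)\,d\nu^s(y).
\]
With local translations $g_t$ as in Lemma \ref{lemma_smoothing}, we have $\int\omega\wedge\theta_\epsilon=\int\rho_\epsilon(t)T^s(\psi\,(g_tg)^*\omega)\,dt$. By Step 2, $\theta_\epsilon$ belongs to the module for small $\epsilon$. Since $\nu^s$ has full support, suitable positive multiples of $\theta_\epsilon(p)$ converge to $\det(d_pg\,\mathbf s(p),\cdot\,)$. These limits span $\bigwedge^{d_u}T_p^*M$ as $d_pg$ ranges over a neighbourhood of the identity.
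\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sharp}]
We claim that $R$ and $L$ map $C^\infty(M)$ onto $\cH_+^*$ and $\cH_+$. For $v\in\cH_+$, formula \eqref{eq_identity} applied to the harmonic form $\omega=A_+^{-n}v$ gives
\begin{equation}\label{eq_R}
R\psi(v)=\lim_{n\to\infty}T^s\big((\psi\circ f^n)A_+^{-n}v\big).
\end{equation}
Hence $R(\psi\circ f)=R\psi\circ A_+$, and the common kernel of the functionals $R\psi$, $\psi\in C^\infty(M)$, is invariant under $A_+$. If it is nonzero, it contains an eigenvector $v$, with eigenvalue $\xi$ and $|\xi|>\tau$. By the definition of $R$ and by \eqref{eq_stable},
\[
|T^s(\psi v)|=\Big|\sum_{b\ge1}\xi^{-b}w_b(v)\Big|\le C\norm{\partial^s\psi}_\infty .
\]
Choose a harmonic $\theta$ with $\int v\wedge\theta=1$. Lemma \ref{lemma_detect} gives $\xi^n=\int F^nv\wedge\theta=O(\tau^n)$, a contradiction. So $R$ is onto.

The transpose $A'$ of $A$ is $e^{-h}\Pi f^*$ acting on harmonic $d_u$-forms, which is the operator $A$ associated with $f^{-1}$. Let $v_a^+$ be the component of $v_a$ in $\cH_+$. Then $L\phi=\lim A_+^{-a}v_a^+$, so for $\theta\in\cH_+^*$
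\[
\int_ML\phi\wedge\theta=\lim_{a\to\infty}T^u\big((\phi\circ f^{-a})(A'_+)^{-a}\theta\big).
\]
By \eqref{eq_R}, $L$ is the map $R$ associated with $f^{-1}$. It is therefore onto as well.

The claim, \eqref{eq_matrix} and mixing show that $A_+^n$ converges to an operator of rank one. Thus $1$ is an algebraically simple eigenvalue of $A_+$, and all the others have modulus less than $1$. Finally, let $\xi_i=\Lambda_ie^{-h}$, and let $\pi_i$ be its spectral projector. The form $c_{\Lambda_i,N_i-1}(\phi,\psi)$ is a nonzero multiple of $R\psi\big((A_+-\xi_i)^{N_i-1}\pi_iL\phi\big)$, which by the claim does not vanish identically.
\end{proof}

\end{document}
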